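# Viewing graphs are universal

Claude

*Autonomous unpublished manuscript*

**Abstract.** A viewing graph records the pairs of uncalibrated cameras whose fundamental matrices are known. It is *solvable* if these matrices determine generic cameras up to a projective transformation. We prove that every rational map over $\mathbb Q$ is, up to birational coordinate changes and trivial factors, the map from cameras to fundamental matrices of some viewing graph. For maps given by formulas, the graph can be built in polynomial time. It follows that solvability over $\mathbb R$ is $\forall\mathbb R$-complete, so it has no efficiently testable characterization unless $\mathrm P=\mathrm{NP}$. Finite solvability is polynomial-time equivalent to Edmonds' symbolic determinant problem. Counting reconstructions is #P-hard, and every finite group is the Galois group of a viewing graph.

## 1. Introduction

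A *camera* is a $3\times4$ matrix $P$ of rank three, up to scale. Its *center* is its kernel. Two cameras $P,Q$ with distinct centers have a *fundamental matrix* $F(P,Q)$. This is the nonzero matrix, unique up to scale, with $(Pq)^\top F\,(Qq)=0$ for all $q$. Its bilinear form is the *bifocal polynomial* of the pair.

Agarwal, Pryhuber and Thomas [1] proved that the bifocal polynomials of all pairs generate the multiview ideal up to saturation when the centers are distinct and noncoplanar. They set aside the question of which bifocals are needed. Knowing the multiview ideal is equivalent to knowing the cameras up to a projective transformation. So deciding which bifocals *determine* this ideal is the basic well-posedness problem for reconstruction from image pairs.

Let $G=(V,E)$ be a simple graph with at least one edge. A *configuration* is a tuple of cameras $(P_v)_{v\in V}$ in which adjacent cameras have distinct centers. The group $\mathrm{PGL}_4$ acts freely on configurations by right multiplication. Put
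$$\mathcal F_G\big((P_v)\big)=\big(F(P_u,P_v)\big)_{uv\in E},$$
and let $\mathcal X_G$ be the closure of the image of $\mathcal F_G$. A *reconstruction* of a configuration is a $\mathrm{PGL}_4$-orbit in its fiber. The *degree* of $G$ is the number of complex reconstructions of a general configuration. The graph is

- *finitely solvable* if its degree is finite;
- *solvable over $\mathbb C$* if its degree is one;
- *solvable over $\mathbb R$* if every real configuration outside a proper algebraic subset has only one real reconstruction, as in [4].

### Previous results

Levi and Werman [2] posed the problem of characterizing solvable graphs in 2003 and treated graphs with at most six vertices. Trager, Hebert and Ponce [3] gave a sufficient condition and suggested a connection with Laman graphs. Trager, Osserman and Ponce [4] proved that the minimum number of edges is $\lceil(11|V|-15)/7\rceil$. They also gave a necessary counting condition, a sufficient condition by local moves, and a rank test for finite solvability. Rank tests were developed further in [6, 7].

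Arrigoni, Fusiello, Ricci and Pajdla [5] found finitely solvable graphs that are not solvable. Their exact test uses Gröbner bases and reaches about 90 vertices. For *calibrated* cameras, solvability amounts to parallel rigidity [8], which has a Laman-type characterization [9]. For uncalibrated cameras, to my knowledge, neither a combinatorial characterization nor a hardness result was known.

### New results

**Theorem 1 (Universality).** *Let $f:\mathbb A^n\dashrightarrow Y$ be a dominant rational map over $\mathbb Q$. There are a graph $G=(V,E)$, an integer $N$, and birational maps over $\mathbb Q$*
$$\alpha:(\mathbb P^{11})^V\dashrightarrow \mathrm{PGL}_4\times\mathbb A^n\times\mathbb A^N,\qquad \beta:\mathcal X_G\dashrightarrow Y\times\mathbb A^N,$$
*such that $\alpha$ is $\mathrm{PGL}_4$-equivariant and*
$$\beta\circ\mathcal F_G\circ\alpha^{-1}(\sigma,x,t)=(f(x),t).$$
*If $f$ is a polynomial map given by arithmetic formulas, then $G$ can be computed in deterministic polynomial time.*

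Here $\mathrm{PGL}_4$ acts on the target of $\alpha$ by right multiplication on the first factor. A formula is a tree of $+$ and $\times$ gates whose leaves are variables or $\pm1$. This covers polynomials written out with binary integer coefficients and unary exponents.

The class $\forall\mathbb R\supseteq\mathrm{coNP}$ consists of the problems reducible to the truth of a universal sentence over $\mathbb R$. Its complement is $\exists\mathbb R$. *Edmonds' problem* [10] asks whether a square matrix of integer linear forms has nonzero determinant.

**Theorem 2 (Complexity).**

1. *Solvability over $\mathbb R$ is $\forall\mathbb R$-complete. It is $\forall\mathbb R$-hard even for graphs with exactly three complex reconstructions.*
2. *Finite solvability is equivalent to Edmonds' problem under polynomial-time many-one reductions.*
3. *Edmonds' problem, and the problem of deciding whether a graph has no nontrivial automorphism, both reduce to solvability over $\mathbb C$.*
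4. *Computing the degree of a finitely solvable graph is #P-hard.*

Graph rigidity is usually studied as a special case of Edmonds' problem [11]. By part 2, finite solvability is the general case. A Laman-type theorem giving a polynomial-time test for it would derandomize identity testing for all symbolic determinants.

**Theorem 3 (Geometry).**

1. *For every finite group $H$ there is a graph of degree $|H|$ whose field of invariant rational functions of the cameras is Galois over $\mathbb C(\mathcal X_G)$ with group $H$.*
2. *Some graph is solvable over $\mathbb R$ but not over $\mathbb C$.*
3. *For some graph, the real reconstruction is unique on one nonempty open set of real configurations and not unique on another.*
4. *Every unirational variety over $\mathbb Q$ is stably birational to some $\mathcal X_G$. In particular, $\mathcal X_G$ need not be rational over $\mathbb C$.*

Part 3 contrasts with bar frameworks, where global rigidity is a generic property and can be tested in randomized polynomial time [12].

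### The method

The universality theorems of Mnëv [13] and Kapovich–Millson [14] compute by imposing special incidences or lengths. That is impossible here, since all cameras are generic. We instead build gadgets whose measurements reveal one prescribed function of their terminals, while the generic auxiliary cameras mask everything else. This is a geometric analogue of randomized encodings in cryptography [15, 16].

Sections 2 and 3 show that graphs can measure cross-ratios of generic points. Section 4 shows that cross-ratios can measure every rational function. Sections 5 and 6 deduce the theorems.

## 2. Networks

Matrices act on covectors from the right. The row space $\operatorname{row}P$ of a camera consists of the covectors vanishing at its center. We say that $\gamma,\eta\in\mathrm{GL}_4$ are *proportional on* a space $\Lambda$ of covectors if there is a single scalar $\lambda$ with $u\eta=\lambda\,u\gamma$ for all $u\in\Lambda$.

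**Lemma 4.** *Let $P,Q$ have distinct centers, and let $\Lambda=\operatorname{row}P\cap\operatorname{row}Q$. Suppose $P\gamma$ and $Q\eta$ have distinct centers. Then $F(P\gamma,Q\eta)=F(P,Q)$ if and only if $\gamma$ and $\eta$ are proportional on $\Lambda$.*

*Proof.* Let the rows of the $2\times4$ matrix $L$ be a basis of $\Lambda$, and write $L=SP=S'Q$. The bilinear form of $F(P,Q)$ is $\det(Sp,S'p')$. It is also that of $F(P\gamma,Q\eta)$ exactly when $\det(L\gamma q,L\eta q)=0$ for all $q$. The two entries of $L\gamma q$ are independent linear forms. By unique factorization, the identity holds exactly when $L\eta$ is a scalar multiple of $L\gamma$. ∎

We also use a standard fact [17, §9.5]. Two camera pairs with the same fundamental matrix differ by a unique element of $\mathrm{PGL}_4$. Moreover, there is a pair $(A_1(F),A_2(F))$ with fundamental matrix $F$ that depends rationally on $F$ over $\mathbb Q$.

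A *network* has finitely many independent unknowns, of three kinds: cameras $P$, *frames* $g\in\mathrm{PGL}_4$, and points $q\in\mathbb P^3$. An element $\sigma\in\mathrm{PGL}_4$ sends these to $P\sigma$, $g\sigma$ and $\sigma^{-1}q$. A network also has a list of invariant *measurements*, of four kinds.

- An *edge* measures $F(P,Q)$.
- A frame $g$ *holds* a camera $P$ if $Pg^{-1}\in\mathbb P^{11}$ is measured.
- A frame $g$ *locates* $q$ if $gq\in\mathbb P^3$ is measured. Here $q$ is a point or the center of a camera.
- A *cross-ratio* measures
$$\rho(p,q;\pi,\pi')=\frac{\pi(p)\,\pi'(q)}{\pi(q)\,\pi'(p)}.$$
Here $p\ne q$ are points of the network, and $\pi\neq\pi'$ are planes, each spanned by three points of the network other than $p,q$. We identify a plane with a covector defining it.

A viewing graph is a network with only cameras and edges.

To a network we attach a pair of fields $(K,M)$. The field $K$ is the function field of the unknowns over $\mathbb Q$. The subfield $M$ is generated by the affine coordinates of the measurements.

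Two networks are *equivalent* if there is a $\mathrm{PGL}_4(\mathbb Q)$-equivariant isomorphism $K(w)\cong K'(w')$ carrying $M(w)$ onto $M'(w')$. Here $w,w'$ are finite tuples of indeterminates with trivial action. This is an equivalence relation.

A complex value of the unknowns is *generic* if its coordinates are algebraically independent over $\mathbb Q$. It is *admissible* if all cameras and frames have full rank and the measurements under discussion are defined.

**Lemma 5 (Gadget criterion).** *Let $\phi(\mathbf x)$ be a measurement of unknowns $\mathbf x$ such that $\mathbb Q(\mathbf x)$ is purely transcendental over $\mathbb Q(\phi)$. Let $\mathbf a$ be new unknowns and $m(\mathbf x,\mathbf a)$ a list of measurements. Suppose that the following hold at every generic value $(\mathbf x,\mathbf a)$.*

(i) *If $(\tilde{\mathbf x},\tilde{\mathbf a})$ is admissible and gives the same value of $m$, then $\phi(\tilde{\mathbf x})=\phi(\mathbf x)$.*

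(ii) *If in addition $\tilde{\mathbf x}=\mathbf x$, then $\tilde{\mathbf a}=\mathbf a$.*

(iii) *Every $\tilde{\mathbf x}$ near $\mathbf x$ with $\phi(\tilde{\mathbf x})=\phi(\mathbf x)$ extends to an admissible $(\tilde{\mathbf x},\tilde{\mathbf a})$ giving the same value of $m$.*

*Then in any network, replacing $\phi$ by the unknowns $\mathbf a$ and the measurements $m$ gives an equivalent network.*

*Proof.* Embed $\mathbb Q(\mathbf x,\mathbf a)$ in $\mathbb C$ by a generic value. By (i), every automorphism of $\mathbb C$ fixing $m$ fixes $\phi$. Hence $\mathbb Q(\phi)\subseteq\mathbb Q(m)$. In the same way, (ii) gives $\mathbb Q(\mathbf x,\mathbf a)=\mathbb Q(\mathbf x,m)$.

Write $\mathbb Q(\mathbf x)=\mathbb Q(\phi)(y_1,\dots,y_s)$ with the $y_i$ algebraically independent over $\mathbb Q(\phi)$. Then $\mathbb Q(\mathbf x,\mathbf a)=\mathbb Q(m)(y)$. By (iii), the generic fiber of $m$ has dimension at least $s$. So the $y_i$ remain algebraically independent over $\mathbb Q(m)$.

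Let $w$ be $s$ new invariant indeterminates. Over $\mathbb Q(m)$ we have
$$\mathbb Q(m)(w)\cong\mathbb Q(m)(y)=\mathbb Q(\phi)(y,\mathbf a).$$
Therefore $\mathbb Q(m,w)=\mathbb Q(\phi,t)$ for a tuple $t$ of length $s+\dim\mathbf a$. The entries of $t$ are invariant, since $m$ and $w$ are.

Let $(K,M(\phi))$ belong to the given network, with $M$ generated by its other measurements. The new network has the pair $(K(\mathbf a),M(m))$, and
$$K(\mathbf a)(w)=K(m,w)=K(t),\qquad M(m)(w)=M(\phi)(t).$$
Comparing transcendence degrees shows that $t$ is algebraically independent over $K$. ∎

## 3. Graphs can measure cross-ratios

When comparing two values of a frame, write $\tilde g=g\gamma$ and call $\gamma$ its *displacement*. The measurement $Pg^{-1}$ is unchanged exactly when $\tilde P\propto P\gamma$. The measurement $gq$ is unchanged exactly when $\gamma\tilde q\propto q$.

A *link* between frames $g$ and $h$ consists of two new cameras, one held by $g$ and one by $h$, joined by an edge. Its *axis* $\Lambda$ is the intersection of their row spaces. At a generic value, the axes of different links are independent generic two-dimensional spaces.

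By Lemma 4, the measurements of a link are unchanged exactly when its cameras move with their frames and the two displacements are proportional on $\Lambda$. We need not mention the cameras of a link again.

The first gadget measures the center of a camera and nothing else about it.

**Lemma 6.** *The measurement "$g$ locates the center of $P$" can be replaced by twelve new frames, with holds and links, giving an equivalent network.*

*Proof.* For $i,j\in\{1,2,3\}$, introduce frames $h_i$ and $d_{ij}$. Link $g$ to $h_i$, with axis $\Lambda_i$. Link $h_i$ to $d_{ij}$, with axis $\Lambda_{ij}$. Let every $d_{ij}$ hold $P$.

We check Lemma 5. Let $q$ be the center of $P$. The matrix $Pg^{-1}$ is given by its kernel $gq$ and eight further coordinates. So $\mathbb Q(P,g)$ is purely transcendental over $\mathbb Q(gq)$.

Put $U=\operatorname{row}P$. Let $u_i$ span $\Lambda_i\cap U$ and let $u_{ij}$ span $\Lambda_{ij}\cap U$. By genericity, $u_1,u_2,u_3$ is a basis of $U$. For each $i$, so is $u_{i1},u_{i2},u_{i3}$, and we can scale this basis so that
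$$u_i=u_{i1}+u_{i2}+u_{i3}.$$

All measurements are invariant, so in (i) and (iii) we may assume $\tilde P=P$. Let $\gamma,\eta_i,\delta_{ij}$ be the displacements of $g,h_i,d_{ij}$. Then $gq$ is unchanged exactly when $U\gamma=U$. After rescaling $\eta_i$ and $\delta_{ij}$, the measurements of the gadget are unchanged exactly when
$$\eta_i=\gamma\text{ on }\Lambda_i,\qquad \delta_{ij}=\eta_i\text{ on }\Lambda_{ij},\qquad \delta_{ij}\text{ is a scalar on }U.\tag{1}$$

Suppose (1) holds. Each $u_{ij}$ is then an eigenvector of $\eta_i$, so $U\eta_i=U$. Hence $u_i\gamma=u_i\eta_i\in U$ for all $i$, and $U\gamma=U$. This proves (i).

Conversely, suppose $U\gamma=U$, and write $u_i\gamma=\sum_j\lambda_{ij}u_{ij}$. Then (1) forces $u_{ij}\eta_i=\lambda_{ij}u_{ij}$. This prescription for $\eta_i$ on $U$ agrees with $\gamma$ on $\Lambda_i\cap U$. Since $U+\Lambda_i$ is the whole space, it determines exactly one linear map $\eta_i$. Likewise, exactly one linear map $\delta_{ij}$ equals the scalar $\lambda_{ij}$ on $U$ and equals $\eta_i$ on $\Lambda_{ij}$.

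These maps satisfy (1). They equal the identity when $\gamma$ does, and they are near the identity when $\gamma$ is. This proves (ii) and (iii). ∎

**Lemma 7.** *A cross-ratio measurement can be replaced by three new frames, with locations and links, giving an equivalent network.*

*Proof.* Let the measurement be $\rho=\rho(p,q;\pi,\pi')$. Introduce

- a frame $g$ locating $p,q$ and the three points spanning $\pi$;
- a frame $g'$ locating $p,q$ and the three points spanning $\pi'$;
- a frame $h$ locating $p,q$, linked to $g$ with axis $\Lambda$ and to $g'$ with axis $\Lambda'$.

As a function of $p$, the cross-ratio is a ratio of two independent linear forms. It can therefore serve as one of the three coordinates of $p$. This gives the field hypothesis of Lemma 5.

Let $\gamma,\gamma',\eta$ be the displacements of $g,g',h$, and choose vectors representing all points. Suppose the locations by $g$ and $g'$ are unchanged. Then
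$$\gamma\tilde p=\mu_pp,\quad\gamma\tilde q=\mu_qq,\quad\gamma'\tilde p=\mu'_pp,\quad\gamma'\tilde q=\mu'_qq$$
for nonzero scalars. The displaced planes are $\pi\gamma$ and $\pi'\gamma'$, so
$$\tilde\rho=\frac{\mu_p\,\mu_q'}{\mu_q\,\mu_p'}\,\rho.\tag{2}$$

Suppose the remaining measurements are also unchanged. Then $\eta\tilde p=\nu_pp$ and $\eta\tilde q=\nu_qq$. We may scale $\gamma,\gamma'$ so that $\eta=\gamma$ on $\Lambda$ and $\eta=\gamma'$ on $\Lambda'$. Choose $u\in\Lambda$ with $u(p)\neq0$. The equality $u\eta\tilde p=u\gamma\tilde p$ gives $\nu_p=\mu_p$. Similarly $\nu_p=\mu_p'$ and $\nu_q=\mu_q=\mu'_q$. By (2), this proves (i).

Five points in general position determine $\gamma$ up to scale, and likewise $\gamma'$. If no point moves, both are scalars, and they are equal because $\mu_p=\mu_p'$. Since $\Lambda\oplus\Lambda'$ is the whole space, $\eta$ is a scalar too. This proves (ii).

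For (iii), move the points slightly while keeping $\rho$ fixed. There are $\gamma,\gamma'$ near the identity that preserve the locations by $g,g'$. Scale $\gamma'$ so that $\mu'_p=\mu_p$. Then $\mu_q'=\mu_q$ by (2). Define $\eta$ to be $\gamma$ on $\Lambda$ and $\gamma'$ on $\Lambda'$. The identity $u\eta\tilde p=\mu_pu(p)$ holds for $u$ in either axis, hence for all $u$. Thus $\eta\tilde p=\mu_pp$, and likewise $\eta\tilde q=\mu_qq$. ∎

**Proposition 8.** *A network consisting of at least five points and some cross-ratios is equivalent to a viewing graph of linear size, computable in polynomial time. No indeterminates need be adjoined on the side of the graph.*

*Proof.* We make five changes, each preserving equivalence.

*Step 1.* Remove all cross-ratios by Lemma 7. For each point, also add a frame locating it and four other points. The fifteen new measured coordinates determine this frame over the old field $K$. So this adjoins fifteen invariant indeterminates to both fields.

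*Step 2.* Replace each point $q$ by a camera $P$ with center $q$. Choose one frame $g$ that locates $q$, and let it hold $P$ instead. The matrix $Pg^{-1}$ is given by $gq$ and eight further coordinates. So this adjoins eight invariant indeterminates to both fields.

*Step 3.* Remove all remaining locations by Lemma 6. Only cameras, frames, holds and edges are left.

*Step 4.* Replace each frame $g$ by two adjacent cameras $Q_1,Q_2$. The formula $Q_i=A_i(F)g$ identifies such pairs birationally with pairs $(F,g)$. The variety of fundamental matrices is rational, so this adjoins seven invariant indeterminates to both fields.

Then replace each measurement $Pg^{-1}$ by the edges $PQ_1$ and $PQ_2$. These measure $F(Pg^{-1},A_i(F))$ for $i=1,2$. We claim that, given $F$, they determine $Pg^{-1}$. Indeed, suppose $P\gamma$ has the same two fundamental matrices as $P$. By Lemma 4, $\gamma$ is a scalar on each of two distinct two-dimensional subspaces of $\operatorname{row}P$. These subspaces meet and span $\operatorname{row}P$, so $P\gamma\propto P$. In characteristic zero, a generically injective rational map is birational onto its image. Hence the measured field is unchanged.

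*Step 5.* We now have a graph. Each use of Lemma 5 adjoined a bounded number of indeterminates on its side of the equivalence. Add more on both sides until their number is a multiple of eleven. By Step 4, a new camera adjacent to both ends of an edge adjoins exactly eleven invariant indeterminates to both fields. Such cameras therefore absorb all the indeterminates. ∎

## 4. Cross-ratios can measure every function

Choose five points $e_0,\dots,e_4$ of a network as *ground points*. Use the coordinates $X_0,\dots,X_3$ in which $e_0,\dots,e_3$ are the standard basis and $e_4=(1,1,1,1)$. The other points are *free*, and we write them as $u=(1,x_u,y_u,z_u)$. A *coordinate* means one of $x_u,y_u,z_u$. For a finite set $I$ of free points, let $K_I$ be the field generated over $\mathbb Q$ by their coordinates.

Each plane $X_a=0$ is spanned by ground points. So for free points $p\ne q$ and indices $a\neq b$, the functions
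$$\frac{X_a(p)}{X_b(p)}=\rho(p,e_4;X_a,X_b),\qquad \frac{X_a(p)/X_b(p)}{X_a(q)/X_b(q)}=\rho(p,q;X_a,X_b)\tag{3}$$
are cross-ratios. In particular, every coordinate is a cross-ratio.

A *chart over $I$* consists of a finite set $J\supseteq I$ and a tuple $t$ of $3|J\setminus I|$ functions with $K_J=K_I(t)$. Its entries are algebraically independent over $K_I$. It can be concatenated with any chart over $J$. After renaming its new points, it is also a chart over any larger set than $I$.

**Definition.** A function $\phi\in K_I$ is *measurable* if there is a chart $t$ over $I$ such that $\mathbb Q(\phi,t)$ is generated by cross-ratios of ground points and points of $J$. A chart is measurable if all its entries are. A nonzero $\phi\in K_I$ is a *signal* if there are a measurable chart $t$ over $I$ and a coordinate $\xi$ with $\phi/\xi\in\mathbb Q(t)$.

Neither notion depends on $I$. To enlarge $I$, rename the new points. To shrink it, add the coordinates of the superfluous points to the chart. Both notions are preserved by renaming free points.

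**Lemma 9.**

(a) *If $\phi_1,\dots,\phi_k\in K_I$ are measurable, there is a chart $t$ over $I$ such that $\mathbb Q(\phi_1,\dots,\phi_k,t)$ is generated by cross-ratios.*

(b) *Let $t$ be a measurable chart over $I$, and let $\psi\in K_I(t)$ be a signal. If $\phi\in K_I^\times$ and $\phi/\psi\in\mathbb Q(t)$, then $\phi$ is a signal.*

(c) *Every signal is measurable.*

(d) *The signals form a multiplicative group containing $\mathbb Q^\times$ and all coordinates.*

*Proof.* For (a), concatenate charts for the $\phi_i$ that use disjoint sets of new points. For (b), concatenate $t$ with a chart showing that $\psi$ is a signal.

For (c), we have $\mathbb Q(\phi,t)=\mathbb Q(\xi,t)$. Apply (a) to $\xi$ and the entries of $t$, and concatenate the resulting chart with $t$.

For (d), a coordinate is a signal by the empty chart. A nonzero constant is a signal by the chart $(x_r,y_r,z_r)$ of a new point $r$. By concatenation and (b), it remains to show that a quotient $\xi/\xi'$ of coordinates is a signal.

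Write $\xi=X_a(p)$ and $\xi'=X_b(q)$. Introduce new points $r,s,u,v$ and let $t$ consist of the twelve functions
$$\begin{array}{lll}
X_a(r)/X_a(p),& x_r/y_r,& x_r/z_r,\\
X_b(s)/X_b(q),& x_s/y_s,& x_s/z_s,\\
x_u/x_r,& y_u/y_s,& z_u,\\
(x_v/y_v)/(x_u/y_u),\quad& y_v,& z_v.
\end{array}$$
All have the form (3). The rows determine $r,s,u,v$ in turn, so $t$ is a measurable chart. Modulo $\mathbb Q(t)^\times$ we have
$$x_v\equiv x_u/y_u\equiv x_r/y_s\equiv\xi/\xi'.\qquad∎$$

**Lemma 10.** *The determinant of any four distinct points, ground or free, is a signal.*

*Proof.* We induct on the number of free points. With none, the determinant is $\pm1$. Otherwise write it as $\pi(p)$, where $p$ is free and $\pi$ is the covector given by the other three points. If $\pi$ is a coordinate plane, Lemma 9(d) applies.

If not, choose $b\le3$ such that $e_b$ is not among those three points. By induction, $\pi(e_b)$ is a signal. Choose $a,c$ so that $\pi,X_a,X_b,X_c$ are linearly independent over $K_I$, where $I$ is the set of free points involved. For a new point $r$, put
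$$t_1=\frac{X_a(r)}{\pi(r)}\cdot\frac{\pi(p)}{X_a(p)},\qquad t_2=\frac{X_b(r)}{\pi(r)}\cdot\pi(e_b),\qquad t_3=\frac{X_c(r)}{\pi(r)}\cdot\frac{\pi(p)}{X_c(p)}.$$
These are the cross-ratios $\rho(r,p;X_a,\pi)$, $\rho(r,e_b;X_b,\pi)$ and $\rho(r,p;X_c,\pi)$. They are affine coordinates for $r$ over $K_I$, so they form a measurable chart. Finally,
$$\pi(p)=\frac{t_1}{t_2}\cdot\frac{X_a(p)\,X_b(r)\,\pi(e_b)}{X_a(r)}.$$
The last fraction is a signal by Lemma 9(d). So $\pi(p)$ is a signal by Lemma 9(b). ∎

Apply this to quadruples containing $e_3$, whose determinants are $3\times3$ determinants in the coordinates $X_0,X_1,X_2$. For distinct free points $u,v,w$, we obtain the signals
$$x_u-x_v,\qquad y_u-y_v,\qquad x_u-1,\qquad x_u-y_u,$$
$$\Delta=(x_v-x_u)(y_w-y_u)-(x_w-x_u)(y_v-y_u).$$

The next lemma substitutes functions for the coordinates of a point, although the point itself remains generic.

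**Lemma 11 (Substitution).** *Let $A,B,C,a,b\in K_I$ and $u\notin I$. Suppose that*
$$A,\qquad B,\qquad a-x_u,\qquad b-y_u,\qquad \Phi=Ax_u+By_u+C$$
*are signals. If $\Psi=Aa+Bb+C$ is nonzero, then $\Psi$ is a signal.*

*Proof.* By Lemma 9(c) and (d), the functions
$$t_1=\frac{A(a-x_u)}{\Phi},\qquad t_2=\frac{B(b-y_u)}{\Phi},\qquad t_3=z_u$$
are measurable. We have
$$\Psi=(1+t_1+t_2)\,\Phi.$$
Since $\Psi\neq0$, this shows that $\Phi\in K_I(t)$. Then $x_u=a-t_1\Phi/A$ and $y_u=b-t_2\Phi/B$ also lie in $K_I(t)$. So $t$ is a measurable chart, and Lemma 9(b) applies. ∎

**Proposition 12.** *Every rational function over $\mathbb Q$ of the $x$-coordinates of free points is measurable.*

*Proof.* Let $\mathcal R$ be the set of functions $a$ such that $a-x_u$ is a signal for a new point $u$. Define $\mathcal R'$ in the same way using $y_u$.

Apply Lemma 11 with $\Phi=x_u-y_u$. It shows that $a-b$ is a signal whenever $a\in\mathcal R$, $b\in\mathcal R'$ and $a\ne b$. Taking $b=y_v$ for a new point $v$ gives $\mathcal R\subseteq\mathcal R'$. Taking $a=x_v$ gives the reverse inclusion. Thus $\mathcal R=\mathcal R'$, and every nonzero difference of elements of $\mathcal R$ is a signal. The set $\mathcal R$ contains $0$, $1$, and all $x_v$ and $y_v$.

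Let $a_1,a_2,a_3,b_1,b_2\in\mathcal R$, with $a_1\neq a_2$ and $b_1\ne b_2$. Take new points $u,v,w,s$. In $\Delta$, substitute successively
$$(x_u,y_u):=(a_1,b_1),\qquad(x_v,y_v):=(a_2,b_2),\qquad(x_w,y_w):=(a_3,y_s).$$
The coefficient pairs $(A,B)$ in these three steps are
$$(y_v-y_w,\;x_w-x_v),\qquad(y_w-b_1,\;a_1-x_w),\qquad(b_1-b_2,\;a_2-a_1).$$
All are nonzero differences of elements of $\mathcal R$. The final result is
$$(a_2-a_1)(y_s-b_1)-(a_3-a_1)(b_2-b_1).$$
It is nonzero, so the intermediate results are nonzero too. By three applications of Lemma 11, it is a signal. Dividing by the signal $a_1-a_2$ gives
$$b_1+\frac{(b_2-b_1)(a_3-a_1)}{a_2-a_1}\in\mathcal R.$$

With $a_1=b_1=0$, this shows that $\mathcal R\setminus\{0\}$ is a multiplicative group. With $(a_1,a_2,b_1,b_2)=(0,1,1,0)$, it shows that $\mathcal R$ is closed under $a\mapsto1-a$. Hence $a-b=a(1-b/a)\in\mathcal R$ for $a,b\in\mathcal R$ with $a\neq0$. Also $-1=(x_v-1)/(1-x_v)\in\mathcal R$.

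So $\mathcal R$ is a field containing all $x$-coordinates. Each nonzero element $a=a-0$ is a signal, and is therefore measurable. ∎

## 5. Proof of Theorem 1

Let $f_1,\dots,f_m$ generate the subfield $\mathbb Q(Y)\subseteq\mathbb Q(x_1,\dots,x_n)$. Regard the $x_i$ as the $x$-coordinates of $n$ free points. By Proposition 12, the $f_j$ are measurable.

Apply Lemma 9(a) to the $f_j$ and all the $y_i,z_i$. Let $t$ consist of the resulting chart together with the $y_i,z_i$. We obtain a finite set $J$ of free points and a finite set $\mathcal C$ of cross-ratios with
$$K_J=\mathbb Q(x,t),\qquad\mathbb Q(\mathcal C)=\mathbb Q(f,t),\tag{4}$$
where $(x,t)$ is algebraically independent.

Consider the network with the five ground points, the points of $J$, and the measurements $\mathcal C$. The transformation taking the ground points to standard position identifies its space of unknowns, birationally and equivariantly, with $\mathrm{PGL}_4\times\mathbb A^{3|J|}$. So its pair of fields is
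$$\big(\mathbb Q(\mathrm{PGL}_4)(x,t),\ \mathbb Q(f,t)\big).$$
Proposition 8 gives a graph with the same pair of fields, after lengthening $t$. These field isomorphisms define $\alpha$ and $\beta$. Equivariance under $\mathrm{PGL}_4(\mathbb Q)$ implies equivariance under $\mathrm{PGL}_4$ by density.

It remains to achieve (4) in polynomial time when the $f_j$ are formulas. We reduce to a fixed finite list of functions, using constructions of Ben-Or–Cleve [18] and Kilian [15].

Let $\phi$ be one of the formulas. By Brent's theorem [19], we can rewrite it in polynomial time to have logarithmic depth. Let $E_{ij}(a)$ be the elementary $3\times3$ matrix with entry $a$ in position $(i,j)$. For distinct $i,j,k$,
$$E_{ij}(a+b)=E_{ij}(a)E_{ij}(b),\qquad E_{ij}(ab)=E_{ik}(a)E_{kj}(b)E_{ik}(a)^{-1}E_{kj}(b)^{-1}.$$
Recursion gives $E_{13}(\phi)=D_1\cdots D_\ell$ with $\ell\le4^{\text{depth}}$, which is polynomial. Each $D_k$ is elementary, with entry $\pm1$ or $\pm x_i$.

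Let $R_0=R_\ell$ be the identity matrix. Let $R_1,\dots,R_{\ell-1}$ be $3\times3$ matrices whose entries are the $x$-coordinates of distinct new points. Put
$$T_k=R_{k-1}^{-1}D_kR_k.$$
Since $R_k=D_k^{-1}R_{k-1}T_k$, the entries of $T_1,\dots,T_{\ell-1}$ and the $y$- and $z$-coordinates of the new points form a chart. Since $T_1\cdots T_\ell=E_{13}(\phi)$, we have
$$\mathbb Q(T_1,\dots,T_\ell)=\mathbb Q(\phi,T_1,\dots,T_{\ell-1}).$$
So in place of $\phi$ we may measure the entries of all the $T_k$ and the new $y$- and $z$-coordinates.

Up to renaming variables, these entries come from one finite list of rational functions, independent of $\phi$. Proposition 12 supplies a fixed finite set of cross-ratios for each. Thus (4) holds for a network computable in polynomial time, and Proposition 8 finishes the proof. ∎

## 6. Consequences

For a polynomial map $f$ on $\mathbb A^n$, let $Y$ be the closure of its image and let $G_f$ be the graph from Theorem 1. The next lemma shows that degenerate configurations contribute no extra reconstructions.

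**Lemma 13.** *The graph $G_f$ is finitely solvable if and only if $\dim Y=n$. In that case, let $P$ be a configuration outside a suitable proper algebraic subset, with $\alpha(P)=(\sigma,x,t)$. Then the reconstructions of $P$ correspond bijectively to the points of $f^{-1}(f(x))$. If $P$ is real, real reconstructions correspond to real points.*

*Proof.* We have $11|V|-15=n+N$ and $\dim\mathcal X_G=\dim Y+N$. This gives the first claim.

Suppose $\dim Y=n$. By equivariance, $\alpha$ restricts to an isomorphism between invariant dense open subsets of the configuration space and of $\mathrm{PGL}_4\times\mathbb A^{n+N}$. Their complements are invariant and have dimension less than $11|V|$. The group acts freely, so the images of these complements in $\mathcal X_G$ and $Y\times\mathbb A^N$ have dimension less than $n+N$.

Remove the closures of these images and the loci where $\beta$ is not an isomorphism. Over the remaining dense open set, $\alpha$ identifies entire fibers. It respects real points because it is defined over $\mathbb Q$. ∎

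### Proof of Theorem 2

**Part 1: hardness.** Deciding whether a system of strict quadratic inequalities $g_1(x)>0,\dots,g_k(x)>0$ has a real solution is $\exists\mathbb R$-hard. Indeed, it includes the realizability of uniform rank-three oriented matroids [13, 20]. Put
$$h(x,y)=1-\sum_{i=1}^k\big(y_i^2g_i(x)-1\big)^2.$$
If $h(x,y)>0$, then every $g_i(x)$ is positive. Conversely, a solution $x$ gives $h=1$ at $y_i=g_i(x)^{-1/2}$. Now take
$$f(x,y,w)=\big(x,\ y,\ w^3-h(x,y)\,w\big),$$
a map of degree three.

If the system has no solution, then $h\le0$ everywhere and $f$ is injective on real points. If it has a solution, then a nonempty open set of real points lies in fibers with three real points. By Lemma 13, $G_f$ is solvable over $\mathbb R$ exactly when the system has no solution.

**Part 1: membership.** We use Koiran's method for eliminating generic quantifiers [21]. Let $d=12|V|$, and let $B\subseteq\mathbb R^d$ be the set of real configurations with a second real reconstruction. The graph fails to be solvable over $\mathbb R$ exactly when the semialgebraic set $B$ has nonempty interior.

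Fix an edge $12$. Then $P\in B$ exactly when some real configuration $P'$ has the same fundamental matrices, with $P'_1=P_1$, $P'_2=P_2$ and $P'_v\not\propto P_v$ for some $v$. So $B$ has an existential definition of polynomial length. The same is true of
$$T=\{(v_1,\dots,v_{d+2})\in\mathbb R^{d(d+2)}:\ \exists u\ \exists\varepsilon\ne0\ \text{ such that all }u+\varepsilon v_i\in B\}.$$
If $B$ has interior points, then $T$ is the whole space. Otherwise
$$\dim T\le(d+1)+(d+2)(d-1)<d(d+2).$$

By singly exponential quantifier elimination [22, Ch. 14], $T$ is described by sign conditions on nonzero integer polynomials whose degrees and coefficient bit sizes are less than $2^{k-1}$, with $k$ polynomial in $|V|$. Let $w$ be the point with coordinates $w_j=2^{2^{kj}}$. None of these polynomials vanishes at $w$, by Kronecker substitution and Cauchy's root bound.

So if $w\in T$, then $w$ is an interior point of $T$. Hence $B$ has interior points exactly when $w\in T$. The point $w$ is defined by polynomially many squarings, so this is an existential sentence of polynomial length.

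**Part 2.** Given a square matrix $A(x)$ of linear forms, take
$$f(x,y)=(x,\ A(x)y).$$
If $\det A\ne0$, then $f$ is birational and $G_f$ has degree one. If $\det A=0$, then $G_f$ is not finitely solvable.

For the converse, represent each $F(P_u,P_v)$ by its usual matrix $\hat F_{uv}$ of $4\times4$ minors. The polynomial map $((P_v),(\lambda_e))\mapsto(\lambda_e\hat F_e)_{e\in E}$ has image of dimension $\dim\mathcal X_G+|E|$. So $G$ is finitely solvable exactly when the Jacobian $\mathcal J$ of this map has generic rank at least $r=11|V|-15+|E|$.

Equivalently, the $r\times r$ matrix $S\mathcal JS'$ is nonsingular, where $S,S'$ are matrices of new variables. Its entries are explicit polynomials of bounded degree. Polynomially many applications of Higman's linearization identity
$$\det\begin{pmatrix}*&*\\ *&a+bc\end{pmatrix}=\det\begin{pmatrix}*&*&0\\ *&a&b\\0&-c&1\end{pmatrix}$$
make all entries affine. Homogenizing gives an instance of Edmonds' problem.

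**Part 3.** The first reduction in part 2 also reduces Edmonds' problem to solvability over $\mathbb C$. Given a graph $\Gamma$ on $\{1,\dots,n\}$, let $f$ consist of the elementary symmetric polynomials together with $\sum_{ij\in E(\Gamma)}x_ix_j$. These have polynomial-size formulas if we replace the elementary symmetric polynomials by the first $n$ power sums, which generate the same field. A general fiber of $f$ is a free orbit of $\operatorname{Aut}\Gamma$. Hence $G_f$ has degree $|\operatorname{Aut}\Gamma|$.

**Part 4.** Computing the permanent of an $n\times n$ zero-one matrix $A$ is #P-hard [23]. We may assume $\operatorname{per}A>0$, since this can be tested by bipartite matching. Put
$$f_i(x)=\prod_{j:\,A_{ij}=1}(x_j-i),\qquad i=1,\dots,n.$$
For general $c$, consider the multihomogenized equations $f_i=c_i$ in $(\mathbb P^1)^n$. Their Bézout number is $\operatorname{per}A$.

Suppose a solution has exactly $s\geq1$ infinite coordinates, and let $r$ be the number of equations involving them. Each such equation $i$ forces some finite coordinate to equal $i$. This fixes $r$ distinct coordinates. The other $n-r$ equations have general right-hand sides but only $n-r-s$ remaining variables, which is impossible.

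So all solutions lie in $\mathbb A^n$. The solution set is both projective and affine, hence finite. It has $\operatorname{per}A$ points with multiplicity, and it is reduced by generic smoothness. Thus $G_f$ has degree $\operatorname{per}A$. ∎

### Proof of Theorem 3

For part 1, let $H$ permute variables by its regular representation, and let $f$ generate the ring of invariants. Theorem 1 identifies the field extension in question with $\mathbb C(x,t)/\mathbb C(x)^H(t)$.

For parts 2 and 3, apply Lemma 13 to $f(w)=w^3+w$ and $f(w)=w^3-w$, respectively.

For part 4, apply Theorem 1 to a dominant rational map from affine space to the given variety. Saltman [24] found finite groups for which $\mathbb C(x)^H$ is not stably rational. The corresponding graphs from part 1 have nonrational $\mathcal X_G$. ∎

### Two remarks

**Point tracks.** Theorem 1 also holds for reconstruction of cameras and world points from their images, with a prescribed pattern of visibility. Replace each edge $PQ$ by eight new points seen only by $P$ and $Q$. Their images determine $F(P,Q)$ linearly. Given $F(P,Q)$, each image pair has three free coordinates, and these determine the world point once the cameras are known. So the replacement adjoins 24 invariant indeterminates to both fields. Projective structure from motion with missing data is therefore universal even when each point appears in only two images.

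**Scope.** The gadgets have large constant size, and the hardness results concern the worst case. We have not shown that solvability over $\mathbb C$ is NP-hard or coNP-hard.
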